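\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ox}{\otimes}
\newcommand{\lt}{\longrightarrow}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that isotropy-formal homogeneous spaces are formal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a closed, connected subgroup of a compact, connected Lie group $G$. Carlson and Fok proved that $G/K$ is formal whenever $K$ acts on it equivariantly formally. We give a short proof of their theorem which needs no model of the Borel construction and no structure theory of pure Sullivan algebras. The Leray--Hirsch theorem shows directly that $H^*(BK;\Q)$ is free over the image of $H^*(BG;\Q)$, an elementary induction shows that this image is a polynomial ring, and the Cartan algebra then splits. Their characterization of equivariant formality by representation rings follows on passing to completions.
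\end{abstract}

\section{Introduction}

An action of a compact Lie group on a space is \emph{equivariantly formal} when every rational cohomology class of the space extends over the Borel construction \cite{GKM}. A basic test case is the \emph{isotropy action}, the left action of $K$ on $G/K$. Here and throughout, $G$ is a compact, connected Lie group, $K$ is a closed, connected subgroup, and cohomology has rational coefficients. One calls the pair $(G,K)$ \emph{isotropy-formal} if this action is equivariantly formal.

The first general sufficient condition for this property involves formality in Sullivan's sense.

\begin{theorem}[Shiga \cite{Sh}; see also \cite{ST}]\label{thm:shiga}
Let $S$ be a maximal torus of $K$. Suppose that $G/K$ is formal and that $H^*(BG)$ maps onto $H^*(BS)^{N_G(S)}$. Then $(G,K)$ is isotropy-formal.
\end{theorem}

Generalized symmetric spaces were later shown to be isotropy-formal by Goertsches and Noshari \cite{GN}, and these are formal too. Carlson and Fok discovered that formality is in fact forced, and used this to obtain the converse of Theorem~\ref{thm:shiga}. Our purpose is to give a simpler proof of their main theorem.

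\begin{thmx}[Carlson--Fok {\cite[Thm.~A]{CF}}]\label{thm:A}
The homogeneous space $G/K$ of an isotropy-formal pair $(G,K)$ is formal.
\end{thmx}

The proof in \cite{CF} sets up Sullivan models for $G/K$, for its Borel construction, and for the map between them. It compares the Samelson spaces of the two models, extracts a free summand of equivariant cohomology using the exterior grading, and descends its freeness by means of two lemmas on modules. It concludes by quoting a theorem on free extensions of graded algebras and the structure theorem for pure Sullivan algebras. The subsequent papers \cite{AK,CH,Fok} quote the result from \cite{CF}, and we know of no other published proof.

We retain from \cite{CF} the idea of proving that $H^*(BK)$ is free over a subring coming from $H^*(BG)$. The simplification is that this freeness can be seen in cohomology, with no model of the Borel construction. That space has \emph{two} maps to $BK$, and they agree over $BG$. A linear relation over $H^*(BG)$, pulled back along the second map, is therefore a relation for the module structure given by the first, and the Leray--Hirsch theorem says it is trivial. Because this gives freeness over the \emph{whole} image of $H^*(BG)$, formality follows from a change of generators in the Cartan algebra. The one algebraic lemma needed on the way is classical, and we prove it in full.

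The same argument yields the following criterion. The equivalence of (i) and (iii) is known in substance \cite[Prop.~3.10, Rmk.~7.17]{CF}.

\begin{theorem}\label{thm:criterion}
Write $C$ for the image of $H^*(BG)\to H^*(BK)$. These conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $(G,K)$ is isotropy-formal;
\item[\textup{(ii)}] $H^*(BK)$ is a free $C$-module;
\item[\textup{(iii)}] $C$ is a polynomial algebra on homogeneous generators.
\end{enumerate}
\end{theorem}

From it we recover the other principal result of \cite{CF}, without using equivariant $K$-theory. Write $R(\Gamma;\Q)$ for the complex representation ring of a group $\Gamma$ tensored with $\Q$, and $I(\Gamma;\Q)$ for its augmentation ideal.

\begin{thmx}[{\cite[Thm.~B]{CF}, \cite[Thm.~1.1]{Fok}}]\label{thm:B}
Let $\widetilde G$ be a connected finite covering group of $G$, and let $\widetilde K$ be the identity component of the preimage of $K$. Let $R$ and $I$ be the images of $R(\widetilde G;\Q)$ and $I(\widetilde G;\Q)$ in $R(\widetilde K;\Q)$. Then $(G,K)$ is isotropy-formal exactly when the local ring $R_I$ is regular.
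\end{thmx}

In \cite{CF} the group $\pi_1\widetilde G$ is required to be torsion-free. Fok \cite{Fok} recently removed this hypothesis, and it plays no role here.

Section~\ref{sec:background} states the classical facts on which the proof of Theorem~\ref{thm:A} rests. Section~\ref{sec:formality} proves that theorem and then Theorem~\ref{thm:criterion}. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:rep} proves Theorem~\ref{thm:B}.

\section{Notation and background}\label{sec:background}

\subsection{Topological notions}

\begin{notation}
Fix a universal principal $G$-bundle $E\to BG$ and a point $e_0\in E$, and take $BK=E/K$. There is a fiber bundle
\[
G/K\overset{\chi}{\lt}BK\overset{\pi}{\lt}BG,\qquad \chi(gK)=e_0gK.
\]
A superscript $+$ denotes the positive-degree part of a graded algebra. We put
\[
A=H^*(BG),\qquad B=H^*(BK),\qquad C=\pi^*A\subseteq B,\qquad J=C^+B.
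\]
By Borel's theorem \cite{Bo}, $A$ and $B$ are polynomial algebras on $n=\rk G$ and $r=\rk K$ generators of positive even degree.
\end{notation}

A \emph{model} of a space is a commutative differential graded algebra (\textsc{cdga}) joined by \textsc{cdga} quasi-isomorphisms to its algebra of rational polynomial forms. The space is \emph{formal} if it has a model with zero differential.

\begin{theorem}[Cartan \cite{Ca}; see {\cite[\S15(f)]{FHT}}]\label{thm:cartan}
For any homogeneous polynomial generators $x_1,\dots,x_n$ of $A$, the Cartan algebra
\[
\big(B\ox\Lambda(z_1,\dots,z_n),\,d\big),\qquad dB=0,\quad dz_i=\pi^*x_i,\quad |z_i|=|x_i|-1,
\]
is a model of $G/K$, and the inclusion of $B$ induces $\chi^*$.
\end{theorem}

An element of $B$ is a coboundary in this algebra just when it lies in the ideal $(\pi^*x_1,\dots,\pi^*x_n)=J$. Hence
\begin{equation}\label{eq:inj}
\chi^*\text{ induces an injection } B/J\lt H^*(G/K).
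\end{equation}
In particular $B/J$ is finite-dimensional.

\begin{theorem}[Leray--Hirsch {\cite[Thm.~4D.1]{Ha}}]\label{thm:LH}
Let $F\to X\to Y$ be a fiber bundle with $Y$ path-connected and $H^*(F)$ finite-dimensional. Homogeneous classes in $H^*(X)$ which restrict to a basis of $H^*(F)$ form a basis of the $H^*(Y)$-module $H^*(X)$.
\end{theorem}

\subsection{Graded algebras}

We use the graded Nakayama lemma, proved by induction on degree, in two forms. Homogeneous elements spanning $B/C^+B$ generate $B$ as a $C$-module. Homogeneous elements spanning $C^+/(C^+)^2$ generate $C$ as an algebra, and hence $C^+$ as an ideal.

By the first form, $B$ is a finite $C$-module, so $C$ has transcendence degree $r$ over $\Q$. As a quotient of $A$, the algebra $C$ is finitely generated.

\section{Freeness and formality}\label{sec:formality}

\subsection{Two maps to $BK$}

Let $X=E\times_K(G/K)$ be the Borel construction of the isotropy action, and let $\iota(gK)=[e_0,gK]$ be the fiber inclusion. Isotropy-formality means that $\iota^*$ is onto. Define
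\[
p,q\colon X\lt BK,\qquad p[e,gK]=eK,\qquad q[e,gK]=egK.
\]
Then $p$ is the Borel fibration, $q\iota=\chi$, and $\pi p=\pi q$. The last identity says that
\begin{equation}\label{eq:pq}
p^*c=q^*c\qquad\text{for all }c\in C.
\end{equation}

\begin{lemma}\label{lem:free}
If $(G,K)$ is isotropy-formal, then $B$ is free over $C$.
\end{lemma}

\begin{proof}
Choose homogeneous $b_1,\dots,b_s\in B$ representing a basis of $B/J$. They generate $B$ over $C$. The classes $q^*b_j$ restrict on the fiber to the classes $\chi^*b_j$, which are linearly independent by \eqref{eq:inj}. Since $\iota^*$ is onto, the $q^*b_j$ can be completed to a homogeneous family restricting to a basis of $H^*(G/K)$. By Theorem~\ref{thm:LH}, they are therefore linearly independent over $B$, acting through $p^*$.

Now suppose $\sum c_jb_j=0$ with $c_j\in C$. Applying $q^*$ and using \eqref{eq:pq} gives $\sum p^*c_j\cdot q^*b_j=0$, so every $c_j$ is zero.
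\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

The next statement is familiar from invariant theory (cf.\ \cite[Cor.~6.4.4]{Sm}). The proof we give is an explicit version of the Koszul complex argument by which Serre bounded embedding dimension by global dimension \cite{Se}.

\begin{lemma}\label{lem:poly}
If $B$ is free over $C$, then $C$ is a polynomial algebra on $r$ homogeneous generators.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be homogeneous elements representing a basis of $C^+/(C^+)^2$. They generate $C$, which has transcendence degree $r$, so it suffices to prove $m\le r$. Observe that for any free $C$-module $M$,
\begin{equation}\label{eq:rel}
\textstyle\sum f_iv_i=0\ \text{ with } v_i\in M\quad\Longrightarrow\quad\text{every } v_i\in C^+M.
\end{equation}
Indeed, taking coordinates we may assume $M=C$, and then reduction modulo $(C^+)^2$ shows that the $v_i$ have no constant term.

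Write $B=\Q[y_1,\dots,y_r]$. Let $M=B\ox\Lambda(u_1,\dots,u_r)$ be the Koszul complex, with $\partial$ the $B$-linear antiderivation given by $\partial u_j=y_j$. Thus $\partial^2=0$, and $M$ is free over $C$ by hypothesis. As $f_i\in B^+$, we may choose $\omega_i\in\sum_jBu_j$ with $\partial\omega_i=f_i$. We claim that
\[
\omega_1\cdots\omega_k\notin\partial M+C^+M\qquad(0\le k\le m).
\]
For $k=0$ this holds because $1\notin B^+M$. Let $k\geq1$, and suppose that $\omega_1\cdots\omega_k=\partial\eta+\sum_{i=1}^m f_i\eta_i$ with $\eta,\eta_i\in M$. Applying $\partial$ gives
\[
\sum_{i=1}^k(-1)^{i-1}f_i\,\omega_1\cdots\widehat{\omega_i}\cdots\omega_k-\sum_{i=1}^mf_i\,\partial\eta_i=0.
\]
By \eqref{eq:rel}, the coefficient $(-1)^{k-1}\omega_1\cdots\omega_{k-1}-\partial\eta_k$ of $f_k$ lies in $C^+M$. This contradicts the claim for $k-1$, completing the induction.

In particular $\omega_1\cdots\omega_m\ne0$ in an exterior algebra on $r$ generators, so $m\le r$.
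\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the two lemmas, $B$ is free over $C$ and $C=\Q[f_1,\dots,f_r]$ is polynomial. Lift the $f_i$ to homogeneous $x_1,\dots,x_r\in A$. These are linearly independent modulo $(A^+)^2$, since the $f_i$ are so modulo $(C^+)^2$. They therefore extend to homogeneous polynomial generators $x_1,\dots,x_n$ of $A$. For $j>r$, write $\pi^*x_j=P_j(f_1,\dots,f_r)$ and replace $x_j$ by $x_j-P_j(x_1,\dots,x_r)$. In the Cartan algebra for the new generators,
\begin{equation}\label{eq:split}
dz_i=f_i\quad(i\le r),\qquad dz_j=0\quad(j>r).
\end{equation}

The \textsc{cdga} $C\ox\Lambda(z_1,\dots,z_r)$ is the tensor product of the acyclic algebras $\Q[f_i]\ox\Lambda(z_i)$, so its augmentation to $\Q$ is a quasi-isomorphism. It remains one after we apply the exact functor $B\ox_C-$ and tensor with $\Lambda(z_{r+1},\dots,z_n)$. The result is a quasi-isomorphism of \textsc{cdga}s
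\begin{equation}\label{eq:qis}
\big(B\ox\Lambda(z_1,\dots,z_n),\,d\big)\lt\big(B/J\ox\Lambda(z_{r+1},\dots,z_n),\,0\big).
\end{equation}
By Theorem~\ref{thm:cartan}, $G/K$ is formal.
\end{proof}

\subsection{A criterion for isotropy-formality}

The proof of Theorem~\ref{thm:A} is now complete. To reverse the two lemmas we use the standard model of $X$, due to Kapovitch (see \cite[\S3.4.2]{FOT} and \cite[Props.~15.5, 15.8]{FHT}). For $x_i$ and $z_i$ as in Theorem~\ref{thm:cartan}, it is
\[
\big(B\ox B\ox\Lambda(z_1,\dots,z_n),\,D\big),\qquad D(B\ox B)=0,\quad Dz_i=1\ox\pi^*x_i-\pi^*x_i\ox1.
\]
The map to the Cartan algebra which augments the first factor $B$ is a model of $\iota$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemmas~\ref{lem:free} and~\ref{lem:poly} give (i)\,$\Rightarrow$\,(ii)\,$\Rightarrow$\,(iii). Assume (iii). Since $B$ is finite over $C$, the generators of $C$ form a homogeneous system of parameters for $B$. A polynomial ring is free over the subalgebra generated by any such system \cite[Prop.~3.1]{St}, so (ii) holds too.

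Conditions (ii) and (iii) are all that was used to obtain \eqref{eq:split} and \eqref{eq:qis}. Hence $H^*(G/K)$ is generated by the classes of elements $b\in B$ and of $z_{r+1},\dots,z_n$. These lift to the $D$-cocycles $1\ox b$ and $z_{r+1},\dots,z_n$, so $\iota^*$ is onto.
\end{proof}

\section{Examples}\label{sec:examples}

Both pairs below are taken from \cite[\S7.3]{CF}. In each, $K$ is a circle, so $B=\Q[t]$ with $|t|=2$, and $C$ is generated by the restrictions of the Chern classes.

\begin{example}
Let $K=\{\diag(z,z^{-1},z^2,z^{-2})\}$ in $\SU(4)$. The classes $c_2,c_3,c_4$ restrict to $-5t^2$, $0$, $4t^4$. Thus $C=\Q[t^2]$ and the pair is isotropy-formal. The generators constructed in the proof of Theorem~\ref{thm:A} can be taken to be $c_2$, $c_3$, and $c_4-\frac4{25}c_2^2$.
\end{example}

\begin{example}
The converse of Theorem~\ref{thm:A} fails. Let $K=\{\diag(z,z,z^{-2})\}$ in $\SU(3)$. The classes $c_2,c_3$ restrict to $-3t^2$, $-2t^3$. Thus $C=\Q[t^2,t^3]$ is not polynomial and the pair is not isotropy-formal. Nevertheless, substituting the cocycle $z_2-\frac23tz_1$ for $z_2$ turns the Cartan algebra into the minimal model of the formal space $S^2\times S^5$.
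\end{example}

\section{Isotropy-formality and representation rings}\label{sec:rep}

It remains to translate condition (iii) of Theorem~\ref{thm:criterion} into representation theory. The link is the classical comparison of completions (cf.\ \cite[\S4]{AH} and \cite[Rmk.~7.17]{CF}), for which we include an argument.

\begin{lemma}\label{lem:completion}
Let $R$ and $I$ be the images of $R(G;\Q)$ and $I(G;\Q)$ in $R(K;\Q)$. The $I$-adic completion of $R$ is isomorphic to the $C^+$-adic completion $\prod_kC^k$ of $C$, where $C^k$ is the part of degree $k$.
\end{lemma}

\begin{proof}
Let $S\le T$ be maximal tori of $K$ and $G$, and let $W$ be the Weyl group of $G$. Restriction identifies $R(G;\Q)$ with $R(T;\Q)^W$ and $A$ with $H^*(BT)^W$, and similarly for $K$ \cite{AH,Bo}. Hence
\[
R=\im\big(R(T;\Q)^W\to R(S;\Q)\big),\qquad C=\im\big(H^*(BT)^W\to H^*(BS)\big).
\]
By Noether's finiteness theorem, $R(G;\Q)$ is Noetherian, and $R(T;\Q)$ and its quotient $R(S;\Q)$ are finite modules over it.

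The group $W$ permutes transitively the primes of $R(T;\Q)$ lying over the maximal ideal $\mathfrak a=I(G;\Q)$ \cite[Ch.~5, Ex.~13]{AM}. It fixes $I(T;\Q)$, which is consequently the radical of $\mathfrak aR(T;\Q)$. So the $\mathfrak a$-adic completions of $R(T;\Q)$ and $R(S;\Q)$ are their completions at the augmentation ideals. These two rings are Laurent polynomial rings, and the substitution $\lambda\mapsto\exp c_1(\lambda)$ on characters identifies their completions with the power series rings $\prod_kH^k(BT)$ and $\prod_kH^k(BS)$. The identifications respect restriction and the action of $W$.

Completion is exact on finite $R(G;\Q)$-modules \cite[Prop.~10.12]{AM}, so it commutes with taking $W$-invariants and images. The completion of $R$ is therefore the image of $\prod_kH^k(BT)^W$ in $\prod_kH^k(BS)$, which is $\prod_kC^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
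The maps $B\widetilde G\to BG$ and $B\widetilde K\to BK$ induce isomorphisms in rational cohomology, so the pairs $(\widetilde G,\widetilde K)$ and $(G,K)$ have the same ring $C$. By Lemma~\ref{lem:completion}, applied to the first pair, the local rings $R_I$ and $C_{C^+}$ have isomorphic completions. One is therefore regular exactly when the other is \cite[Prop.~11.24]{AM}.

The ring $C_{C^+}$ has dimension $r$, so it is regular if and only if $\dim_\Q C^+/(C^+)^2=r$. This says that $C$ is generated by $r$ homogeneous elements, or equivalently, as its transcendence degree is $r$, that $C$ is polynomial. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
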